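\documentclass{amsart}

\usepackage{amsmath,amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\OQ}{\overline{\Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
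\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}
\title{More Of The Truth About Torsion In The CM Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark and Pollack showed that the torsion of elliptic curves with complex multiplication (CM) over number fields of degree $d$ has upper order $\kappa d\log\log d$, where $\kappa=e^{\gamma}\pi/\sqrt3$. We study the next term. The largest torsion subgroup in degree at most $x$ has size $\kappa x(\log\log x+o(1))$, with an effective error term. This size exceeds $\kappa x\log\log x$ for all large $x$ if and only if the Riemann Hypothesis holds for $\Q(\sqrt{-3})$, and in that case we compute the second order constant. We also confirm the prediction of Clark and Pollack that the upper order drops to $d^{2/3+o(1)}$ when the CM is not defined over the ground field, and we prove the corresponding optimal bound for CM abelian varieties of every dimension.
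\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Asymptotics of torsion subgroups of CM elliptic curves}
Write $T_{\CM}(d)$ for the maximum of $\#E(F)[\tors]$, where $F$ runs over number fields of degree $d$ and $E_{/F}$ over elliptic curves having complex multiplication (CM) over $\overline F$. A theorem of Hindry and Silverman \cite{HS99} gives $T_{\CM}(d)\ll d\log 2d$, and Breuer \cite{Breuer10} found a sequence of degrees on which $T_{\CM}(d)\gg d\log\log d$. Clark and Pollack closed the gap in \cite{CP15}. They then determined the constant \cite[Thm. 1.1]{CP17}:
\begin{equation}\label{CPEQ}
\limsup_{d\to\infty}\frac{T_{\CM}(d)}{d\log\log d}=\kappa:=\frac{e^{\gamma}\pi}{\sqrt3}=3.2305\ldots.
\end{equation}
Their proof appeals to Siegel's ineffective theorem and gives no rate of convergence. It also leaves open whether $T_{\CM}(d)>\kappa d\log\log d$ infinitely often.

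We will replace (\ref{CPEQ}) by an asymptotic formula. For real $x\ge3$, define $\EE(x)$ by
\[ T^*_{\CM}(x):=\max_{d\le x}T_{\CM}(d)=\kappa x\,\bigl(\log\log x+\EE(x)\bigr). \]
Thus (\ref{CPEQ}) says that $\limsup \EE(x)/\log\log x=0$.

For a nonzero ideal $\fa$ of the ring of integers $\OO_K$ of a number field $K$, let $|\fa|$ be its norm and $\varphi_K(\fa)=\#(\OO_K/\fa)^\times$. Put $K_0=\Q(\sqrt{-3})$ and
\[ M(x)=\max\{|\fa| : \fa\subset\OO_{K_0},\ \varphi_{K_0}(\fa)\le 3x\}. \]
Let $\rho$ run, with multiplicity, over the nontrivial zeros of $\zeta_{K_0}(s)=\zeta(s)L(s,\chi_{-3})$, and let $\Theta$ be the supremum of their real parts. The Riemann Hypothesis for $K_0$ is the assertion $\Theta=\frac12$.

\begin{thm}\label{MAINTHM}\mbox{ }
\begin{enumerate}
\item[a)] There is an effective $x_0$ such that $T^*_{\CM}(x)=M(x)$ for all $x\ge x_0$.
\item[b)] We have
\[ \EE(x)\ll\exp\bigl(-c\sqrt{\log\log x}\bigr), \]
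where $c>0$ and the implied constant are absolute and effective. Moreover $\EE(x)\ll_\epsilon(\log x)^{\Theta-1+\epsilon}$ for all $\epsilon>0$.
\item[c)] If $\Theta=\frac12$, then as $x\to\infty$,
\[ \EE(x)=\frac1{\sqrt{\log x}}\Bigl(2+\sum_\rho\frac{(\log x)^{i\operatorname{Im}\rho}}{|\rho|^2}+o(1)\Bigr). \]
\item[d)] If $\Theta>\frac12$, then $\EE(x)=\Omega_\pm\bigl((\log x)^{\Theta-1-\epsilon}\bigr)$ for all $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{MAINCOR}\mbox{ }
\begin{enumerate}
\item[a)] We have $\displaystyle\limsup_{d\to\infty}\Bigl(\frac{T_{\CM}(d)}{\kappa d}-\log\log d\Bigr)=0$.
\item[b)] If $\Theta=\frac12$, then
\[ \limsup_{d\to\infty}\sqrt{\log d}\,\Bigl(\frac{T_{\CM}(d)}{\kappa d}-\log\log d\Bigr)=4+\log\frac3{4\pi^2}+2\frac{L'}{L}(1,\chi_{-3}), \]
which is $2.1594\ldots$. If $\Theta>\frac12$, this limit supremum is infinite. In either case $T_{\CM}(d)>\kappa d\log\log d$ for infinitely many $d$.
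\item[c)] The Riemann Hypothesis for $K_0$ holds if and only if $T^*_{\CM}(x)>\kappa x\log\log x$ for all sufficiently large $x$.
\end{enumerate}
\end{cor}

\begin{remark}
By Theorem \ref{MAINTHM}, a bound $\EE(x)\ll_\epsilon(\log x)^{-\delta+\epsilon}$ is \emph{equivalent} to $\Theta\le1-\delta$. The recent preprint \cite{OAI26} asserts that no Dirichlet $L$-function vanishes in $\operatorname{Re}s>\frac78$, which would allow $\delta=\frac18$. None of our proofs uses that result.
\end{remark}

\subsection{Locating the extremal curves I}
We first consider curves $E_{/F}$ whose CM field $K=\End(E_{/\overline F})\otimes\Q$ is contained in $F$. As usual $\Delta_K$, $h_K$ and $w_K$ are the discriminant, the class number and the number of roots of unity of $K$. Part a) of the next result is a quantitative and effective form of \cite[Thm. 1.2]{CP17}.

\begin{thm}\label{RATTHM}
Let $E_{/F}$ be an elliptic curve with CM field $K\subset F$, and let $d=[F:\Q]$.
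\begin{enumerate}
\item[a)] With an absolute and effective implied constant,
\[ \#E(F)[\tors]\ll d\Bigl(1+\frac{\log\log3d}{\sqrt{|\Delta_K|}}\Bigr). \]
\item[b)] There is an absolute, effective $d_0$ such that $\#E(F)[\tors]\le3d\log\log d$ whenever $K\ne K_0$ and $d\ge d_0$.
\item[c)] For $x\ge2$, the largest value of $\#E(F)[\tors]$ with $K=K_0$ and $d\le x$ is exactly $M(x)$.
\end{enumerate}
\end{thm}
\noindent
This is proved in $\S3$, from an estimate for $\varphi_K$ given in $\S2$. Part c) leads to a purely analytic problem.

\begin{thm}\label{MTHM}
Parts b), c) and d) of Theorem \ref{MAINTHM} hold with $M(x)$ in place of $T^*_{\CM}(x)$.
\end{thm}
\noindent
The proof, in $\S4$, follows the method that Nicolas \cite{Nicolas83,Nicolas12} devised for the classical totient. (Akbary and Francis \cite{AF20} have adapted that method to primes in progressions.) We deduce Corollary \ref{MAINCOR} at the end of the same section.

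\subsection{Locating the extremal curves II}
Following \cite{CP17}, define $T^\circ_{\CM}(d)$ in the same way as $T_{\CM}(d)$, but allowing only curves whose CM field is not contained in $F$. The upper order $d^{2/3+o(1)}$ was obtained for odd $d$ by Bourdon and Pollack \cite{BP17}, and for curves with CM by a maximal order in \cite[$\S$6.2]{CP17}. Clark and Pollack predicted there that neither restriction is needed. We confirm this.

\begin{thm}\label{CIRCTHM}\mbox{ }
\begin{enumerate}
\item[a)] We have $T^\circ_{\CM}(d)\ll d$, with an effective implied constant.
\item[b)] For all $\epsilon>0$ we have $T^\circ_{\CM}(d)\ll_\epsilon d^{2/3+\epsilon}$.
\item[c)] We have $\limsup_{d\to\infty}T^\circ_{\CM}(d)/(d\log\log d)^{2/3}>0$.
\end{enumerate}
\end{thm}
\noindent
The proof occupies $\S5$.

The exponent $\frac23$ persists in higher dimension. An abelian variety $A_{/F}$ of dimension $g$ has CM if $\End(A_{/\overline F})\otimes\Q$ contains a commutative semisimple subalgebra of dimension $2g$. As in \cite{CMP18}, let $T_{\CM}(g,d)$ be the maximum of $\#A(F)[\tors]$ over such varieties with $[F:\Q]=d$. Silverberg \cite{Silverberg88} proved that it is finite. Gaudron and R\'emond \cite{GR18} bounded the exponent of $A(F)[\tors]$ by $O_g(d\log\log3d)$, which gives $T_{\CM}(g,d)\ll_{g,\epsilon}d^{2g+\epsilon}$. For one fixed CM abelian variety, the optimal power of $d$ was found by Ratazzi \cite{Ratazzi07}. The following bound is uniform in the variety.

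\begin{thm}\label{AVTHM}
Let $A_{/F}$ be a CM abelian variety of dimension $g$ over a number field of degree $d$. Suppose that no $F$-simple isogeny factor of $A$ is an elliptic curve whose CM field lies in $F$. Then for all $\epsilon>0$,
\[ \#A(F)[\tors]\ll_{g,\epsilon}d^{2g/3+\epsilon}. \]
For every $g$, the exponent $2g/3$ is best possible.
\end{thm}
\noindent
We prove this in $\S6$. It transfers our results to all dimensions.

\begin{cor}\label{AVCOR}
Fix $g\ge1$ and $\epsilon>0$. If $d$ is sufficiently large and $T_{\CM}(d)\ge d^{2/3+\epsilon}$, then $T_{\CM}(g,d)=T_{\CM}(d)^g$. Apart from the claims of effectivity, Theorem \ref{MAINTHM} and Corollary \ref{MAINCOR} hold with $T_{\CM}(g,d)^{1/g}$ in place of $T_{\CM}(d)$.
\end{cor}
\begin{proof}
For an abelian subvariety $A'\subset A$ defined over $F$, we have
\begin{equation}\label{DEVISSAGE}
\#A(F)[\tors]\le\#A'(F)[\tors]\cdot\#(A/A')(F)[\tors].
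\end{equation}
Use this to pass to $F$-simple varieties, and apply Theorem \ref{AVTHM} to those of dimension at least $2$. Powers of elliptic curves give a lower bound, so
\[ T_{\CM}(d)\le T_{\CM}(g,d)^{1/g}\le\max\bigl\{T_{\CM}(d),\,C(g,\epsilon)d^{2/3+\epsilon/2}\bigr\}. \]
Both assertions follow, since $T^*_{\CM}(x)>x$ for large $x$.
\end{proof}

\subsection{Proof of Theorem \ref{MAINTHM}}
Consider the CM elliptic curves $E_{/F}$ with $[F:\Q]\le x$. Among those with CM field $K_0\subset F$, the largest torsion subgroup has size $M(x)$, by Theorem \ref{RATTHM}c). By Theorems \ref{RATTHM}a), b) and \ref{CIRCTHM}a), all the others have at most $3x\log\log x$ rational torsion points once $x$ passes an effective bound. Since $\kappa>3$, Theorem \ref{MTHM} shows that $M(x)>3x\log\log x$ beyond another effective bound. This proves part a). The same theorems bound $T^*_{\CM}(x_0)$ effectively, so the remaining parts follow from Theorem \ref{MTHM}.

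\subsection{Complements}
In $\S7.1$ we find the exact upper order of $T^\circ_{\CM}(d)$ assuming a zero-free half-plane. In $\S7.2$ we record two questions that we have not been able to answer.

\section{A uniform lower bound on $\varphi_K(\fa)$}
\noindent
In \cite{CP17}, $\varphi_K(\fa)$ and $h_K$ are bounded separately. Estimating their product instead avoids Siegel's Theorem.

\begin{thm}\label{PHITHM}
For every imaginary quadratic field $K$ and every nonzero ideal $\fa\subset\OO_K$, we have
\[ \frac{|\fa|}{h_K\,\varphi_K(\fa)}\ll1+\frac{\log\log(16|\fa|)}{\sqrt{|\Delta_K|}}, \]
with an absolute and effective implied constant.
\end{thm}
\begin{proof}
We use Rankin's trick. Put $z=\log(16|\fa|)$ and $\delta=1/\log z$, so that $0<\delta<1$. Separating the primes of norm at most $z$ from the rest gives
\[ \sum_{\fp\mid\fa}\frac{\log|\fp|}{|\fp|-1}\ll\log z+\frac{\log|\fa|}z\ll\log z. \]
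Apply the mean value theorem to $s\mapsto\sum_{\fp\mid\fa}\log(1-|\fp|^{-s})$ on $[1,1+\delta]$. We get
\[ \frac{|\fa|}{\varphi_K(\fa)}\le\zeta_K(1+\delta)\exp\Bigl(\delta\sum_{\fp\mid\fa}\frac{\log|\fp|}{|\fp|-1}\Bigr)\ll\zeta_K(1+\delta). \]
A reduced form $am^2+bmn+cn^2$ of discriminant $\Delta_K$ is at least $\frac12(am^2+cn^2)$, and $4ac\ge|\Delta_K|$. So for $t\ge1$, each ideal class contains $O(t|\Delta_K|^{-1/2}+t^{1/2})$ integral ideals of norm at most $t$. Partial summation now yields
\[ \zeta_K(1+\delta)\ll h_K\bigl(1+\delta^{-1}|\Delta_K|^{-1/2}\bigr).\qedhere \]
\end{proof}

\section{Proof of Theorem \ref{RATTHM}}
\noindent
We state the algebraic preliminaries for abelian varieties, since they are needed again in $\S5$ and $\S6$. Let $\fg_F$ be the absolute Galois group of $F\subset\OQ\subset\C$. When a prime $\ell$ is under discussion we fix an embedding $\OQ\hookrightarrow\OQ_\ell$, and $v$ is the valuation with $v(\ell)=1$.

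\subsection{Torsion and the reciprocity law}
The first lemma is a variant of the determinant bound studied by Katz \cite{Katz81}.

\begin{lemma}\label{DETLEMMA}
Let $A_{/F}$ be an abelian variety, let $V_\ell A\otimes\OQ_\ell=\bigoplus_iV_i$ be a $\fg_F$-stable decomposition, and choose any $\sigma_i\in\fg_F$. Then
\[ v(\#A(F)[\tors])\le\sum_iv\bigl(\det(1-\sigma_i\mid V_i)\bigr). \]
\end{lemma}
\begin{proof}
The decomposition is defined over an extension of $\Q_\ell$ of finite degree $f$, with valuation ring $\mathfrak o$. Work over this field, and put $T=T_\ell A\otimes\mathfrak o$ and $V=T[1/\ell]$. Then $(V/T)^{\fg_F}=A(F)[\ell^\infty]\otimes\mathfrak o$. The partial sums of the $V_i$ induce a filtration of $V/T$ with graded pieces $V_i/T_i$, for certain stable lattices $T_i$. Taking invariants is left exact, and the kernel of $1-\sigma_i$ on $V_i/T_i$ has order $\ell^{f\,v(\det(1-\sigma_i\mid V_i))}$.
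\end{proof}

For the rest of this subsection, suppose that $A$ is $F$-isogenous to $B^n$, where $B_{/F}$ is geometrically simple and $K=\End_F(B)\otimes\Q$ is a CM field of degree $2\dim B$. Then $\fg_F$ acts on the rational Tate modules of $A$ through a character
\[ \alpha\colon\fg_F\to\Oh_K^\times. \]
After an isogeny we may assume $\End_F(B)=\OO_K$. Then $B(F)[\tors]=B[\fa]$ for a nonzero ideal $\fa$, and $\fa$ is the largest modulus for which $\alpha\equiv1\pmod\fa$. We call $\fa$ the \textbf{torsion ideal} of $A_{/F}$. Given $\ell$, for $\chi\in\Hom(K,\OQ)$ put
\[ a_\chi=\min_{\sigma\in\fg_F}v\bigl(\chi(\alpha(\sigma))-1\bigr)=v(\chi(\fa)), \]
so that $\sum_\chi a_\chi=v(|\fa|)$. Applying Lemma \ref{DETLEMMA} to the eigenspaces of $K$, we obtain
\begin{equation}\label{DIVIDES}
\#A(F)[\tors]\ \text{ divides }\ |\fa|^n.
\end{equation}
For elliptic curves this is due to Bourdon and Clark \cite{BC20}.

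Let $\Phi$ be the CM type of $B$, let $K^*\subset F$ be its reflex field, and let $N_\Phi$ be the reflex norm from $K^*$ to $K$. Put $\TT=\{z\in K^\times:z\bar z\in\Q\}$; this group contains $N_\Phi(K^{*\times})$. The Shimura--Taniyama reciprocity law \cite[$\S\S$18--19]{Shimura98} states that for an id\`ele $s$ of $F$, with Artin symbol $[s,F]$,
\begin{equation}\label{RECIPROCITY}
\alpha([s,F])\cdot N_\Phi(N_{F/K^*}s)_{\mathrm f}\in\TT.
\end{equation}
Here the subscript denotes the finite part. Let $H(K,\Phi)$ be the order of the image of $N_\Phi\colon\A_{K^*}^\times\to\A_{K,\mathrm f}^\times/\TT\Oh_K^\times$.

\begin{lemma}\label{DEGLEMMA}
Let $U\subset\Oh_K^\times$ be an open subgroup containing $\alpha(\fg_F)$, and let $\Gamma$ be the image of $N_\Phi\colon\Oh_{K^*}^\times\to\Oh_K^\times/U$. Then
\[ [F:K^*]\ge\frac{H(K,\Phi)}{w_K}\,\#\Gamma. \]
In particular, if $K$ is quadratic then $[F:\Q]\ge\frac{2h_K}{w_K}[\Oh_K^\times:U]$.
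\end{lemma}
\begin{proof}
By (\ref{RECIPROCITY}), the map $\A_{K^*}^\times\to\A_{K,\mathrm f}^\times/\TT U$ induced by $N_\Phi$ kills the subgroup $K^{*\times}N_{F/K^*}\A_F^\times$. By class field theory its image has order at most $[F:K^*]$. This image has a quotient of order $H(K,\Phi)$ in which $\Oh_{K^*}^\times$ dies. The group $\TT\cap\Oh_K^\times$ consists of roots of unity, so the image of $\Oh_{K^*}^\times$ has order at least $\#\Gamma/w_K$. In the quadratic case $K^*=K$, $\TT=K^\times$ and $N_\Phi$ is the identity.
\end{proof}

\subsection{Completion of the proof}
Let $\fa$ be the torsion ideal of $E_{/F}$. By (\ref{DIVIDES}) and Lemma \ref{DEGLEMMA},
\begin{equation}\label{BASIC}
\#E(F)[\tors]\le|\fa|\qquad\text{and}\qquad h_K\,\varphi_K(\fa)\le\frac{w_K}2d\le3d.
\end{equation}

a) Theorem \ref{PHITHM} gives $|\fa|\ll d\,(1+|\Delta_K|^{-1/2}\log\log(16|\fa|))$. Hence $|\fa|\ll d^2$. Inserting this on the right proves the claim.

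b) By part a) we may assume that $|\Delta_K|$ lies below an effective bound. For a given $K$, Mertens' Theorem \cite{Rosen99} and the class number formula give
\[ \frac{2h_K}{w_K}\varphi_K(\fa)\ge(1+o(1))\frac{\sqrt{|\Delta_K|}}{e^\gamma\pi}\cdot\frac{|\fa|}{\log\log|\fa|}\qquad(|\fa|\to\infty); \]
see \cite[$\S2$]{CP17}. The rate is effective, because the Prime Number Theorem for progressions to a given modulus is effective. Now use (\ref{BASIC}), together with $|\Delta_K|\ge4$ and $e^\gamma\pi/2<3$.

c) The upper bound is (\ref{BASIC}). Conversely, let $\fa$ attain $M(x)$. The ideal $(2\sqrt{-3})$ shows that $|\fa|\ge12$, so $\mu_6$ injects into $(\OO_{K_0}/\fa)^\times$. Take any $E_{/K_0}$ with $j(E)=0$. Let $F$ be the fixed field of the subgroup of $\fg_{K_0}$ that acts on $E[\fa]$ through $\mu_6$. Then $[F:\Q]\le2\varphi_{K_0}(\fa)/6\le x$. The group $\fg_F$ acts on $E[\fa]$ by a character with values in $\mu_6=\operatorname{Aut}E$. Twisting by its inverse produces a curve with at least $|\fa|$ torsion points over $F$. \qed

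\section{Proofs of Theorem \ref{MTHM} and Corollary \ref{MAINCOR}}
\noindent
In this section all ideals belong to $\OO_{K_0}$, and $\varphi=\varphi_{K_0}$. Put
\[ \theta(y)=\sum_{|\fp|\le y}\log|\fp|,\qquad\psi(y)=\sum_{|\fp|^m\le y}\log|\fp|,\qquad P(y)=\prod_{|\fp|\le y}\Bigl(1-\frac1{|\fp|}\Bigr)^{-1}, \]
and let $S(y)=\theta(y)-y$ and $R(y)=\psi(y)-y$. The classical theory of $\zeta(s)$ and $L(s,\chi_{-3})$ (see \cite{MV07}) gives $R(y)-S(y)\sim\sqrt y$ and
\begin{equation}\label{PNT}
S(y)\ll y\exp(-c_1\sqrt{\log y}),\qquad S(y)\ll y^\Theta\log^2y.
\end{equation}
The first estimate in (\ref{PNT}) is effective. Set
\[ k(t)=-\frac d{dt}\,\frac1{t\log t}=\frac{1+\log t}{t^2\log^2t},\qquad J(y)=\int_y^\infty S(t)k(t)\,dt. \]
Partial summation shows that
\begin{equation}\label{MERTENS}
\log P(y)=\log\frac\kappa3+\log\log y+\frac{S(y)}{y\log y}-J(y)+O\Bigl(\frac1y\Bigr).
\end{equation}
The constant term is identified by Mertens' Theorem \cite{Rosen99}, since $\zeta_{K_0}$ has residue $\pi/(3\sqrt3)$ at $s=1$.

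\subsection{Proof of Theorem \ref{MTHM}}
We work with
\[ \LL(x)=\log\frac{M(x)}{\kappa x\log\log x}. \]
The analogue of $\EE(x)$ for $M(x)$ is $(e^{\LL(x)}-1)\log\log x$.

\begin{lemma}\label{SANDWICH}
Let $y$ be sufficiently large.
\begin{enumerate}
\item[a)] If $\log x=y$, then $\LL(x)\le-J(y)+O(1/y)$.
\item[b)] If $\theta(y)\le\log x\le\theta(y)+3\log y$, then $\LL(x)\ge-J(y)+O(1/y)$.
\end{enumerate}
All constants are effective.
\end{lemma}
\begin{proof}
a) Let $\fa$ attain $M(x)$. By Theorem \ref{PHITHM}, $\log|\fa|\le y+O(\log y)$. The function $\lambda(t)=-\log(1-1/t)/\log t$ is positive and decreasing for $t>1$, so
\begin{align*}
\log\frac{|\fa|}{\varphi(\fa)}=\sum_{\fp\mid\fa}\lambda(|\fp|)\log|\fp|&\le\lambda(y)\log|\fa|+\sum_{|\fp|\le y}\bigl(\lambda(|\fp|)-\lambda(y)\bigr)\log|\fp|\\
&=\log P(y)+\lambda(y)\bigl(\log|\fa|-\theta(y)\bigr)\\
&\le\log P(y)-\frac{S(y)}{y\log y}+O\Bigl(\frac1y\Bigr).
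\end{align*}
Since $M(x)\le3x|\fa|/\varphi(\fa)$, the claim follows from (\ref{MERTENS}).

b) Let $\fb$ be the product of the prime ideals of norm at most $y$, with three primes of norm in $(y/2,y]$ left out. Then $\varphi(\fb)\le|\fb|\le8x/y^3$, so $m=\lfloor(3x/\varphi(\fb))^{1/2}\rfloor\gg y$. As $\varphi(m\fb)\le m^2\varphi(\fb)\le3x$, we have
\[ M(x)\ge m^2|\fb|=3xP(y)\bigl(1+O(1/y)\bigr). \]
On the other hand, the concavity of $\log\log t$ gives
\[ \log\log\log x\le\log\log y+\frac{\log x-y}{y\log y}\le\log\log y+\frac{S(y)}{y\log y}+\frac3y. \]
Combine these two inequalities with (\ref{MERTENS}).
\end{proof}

Every large $x$ satisfies the hypothesis of Lemma \ref{SANDWICH}b) for some $y\sim\log x$. Indeed, take $y$ to be the largest norm of a prime ideal such that $\theta(y)\le\log x$. The next such norm is at most $2y$ and belongs to at most two primes.

\medskip\noindent
Part b): By (\ref{PNT}) we have $J(y)\ll\exp(-c_2\sqrt{\log y})$ effectively, and also $J(y)\ll_\epsilon y^{\Theta-1+\epsilon}$. Lemma \ref{SANDWICH} gives the result.

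\medskip\noindent
Part c): Suppose $\Theta=\frac12$, and put $J_1(y)=\int_y^\infty R(t)k(t)\,dt$. The explicit formula gives
\[ R_1(t):=\int_0^tR(u)\,du=-\sum_\rho\frac{t^{\rho+1}}{\rho(\rho+1)}+O(t\log t), \]
the series converging absolutely; in particular $R_1(t)\ll t^{3/2}$. We have $-k'(t)=(2+O(1/\log t))/(t^3\log t)$. Integrate by parts, and replace $\log t$ by $\log y$ in the resulting integral. Up to an error $O(y^{-1/2}(\log y)^{-2})$, this shows that $J_1(y)$ equals
\[ \frac1{\log y}\Bigl(-\frac{R_1(y)}{y^2}+2\int_y^\infty\frac{R_1(t)}{t^3}\,dt\Bigr)=-\frac1{\log y}\sum_\rho\frac{y^{\rho-1}}{\rho(1-\rho)}+O\Bigl(\frac1y\Bigr). \]
Also $J_1(y)-J(y)\sim2/(\sqrt y\log y)$, and $\rho(1-\rho)=|\rho|^2$. Hence
\[ -J(y)=\frac{2+W(\log y)+o(1)}{\sqrt y\log y},\qquad\text{where }\ W(u)=\sum_\rho\frac{e^{iu\operatorname{Im}\rho}}{|\rho|^2}. \]
The function $W$ is bounded and uniformly continuous. So the right side is unaffected when $y$ is multiplied by $1+o(1)$, and the two bounds in Lemma \ref{SANDWICH} agree. This proves part c).

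\medskip\noindent
Part d): Fix $b$ with $\frac12<b<\Theta$. By Lemma \ref{SANDWICH}, applied with $x=e^y$ and with $x=e^{\theta(y)}$, it suffices to show that $J(y)=\Omega_\pm(y^{b-1})$. Since $J_1(y)-J(y)\ll y^{-1/2}$, we may work with $J_1$. For $\operatorname{Re}s>1$ put
\begin{align*}
D(s)&=\int_2^\infty R(t)t^{-s-1}\,dt=-\frac{\zeta_{K_0}'(s)}{s\,\zeta_{K_0}(s)}-\frac{2^{1-s}}{s-1},\\
G(s)&=\int_2^\infty R(t)k(t)t^{1-s}\,dt.
\end{align*}
The second integral also converges absolutely at $s=1$. We have $G''=D-D'$ and
\[ I(s):=\int_2^\infty J_1(y)y^{-s}\,dy=\frac{2^{1-s}G(1)-G(s)}{s-1}. \]
For $0<s<1$ we have $\zeta(s)<0<L(s,\chi_{-3})$. So $D$, and with it $G$ and $I$, continues holomorphically to a half-strip around $(\frac12,\infty)$.

Suppose that for one choice of sign, $y^{b-1}\pm J_1(y)\ge0$ for all large $y$. By Landau's Theorem \cite[Lemma 15.1]{MV07}, the abscissa of convergence of
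\[ \int_2^\infty\bigl(y^{b-1}\pm J_1(y)\bigr)y^{-s}\,dy=\frac{2^{b-s}}{s-b}\pm I(s) \]
is a singularity of this function, and so is at most $b$. Then $I$, $G$ and $D-D'$ are holomorphic for $\operatorname{Re}s>b$. But $D-D'$ has a double pole at each zero $\rho$, and some zero has real part exceeding $b$. This contradiction completes the proof. \qed

\subsection{Proof of Corollary \ref{MAINCOR}}
Let $f$ be eventually increasing and unbounded. Then $T_{\CM}(d)\le f(d)$ for all large $d$ if and only if $T^*_{\CM}(x)\le f(x)$ for all large $x$. Hence the quantities in parts a) and b) equal $\limsup\EE(x)$ and $\limsup\EE(x)\sqrt{\log x}$. Part a) now follows from Theorem \ref{MAINTHM}b), and the claims for $\Theta>\frac12$ follow from Theorem \ref{MAINTHM}d).

Suppose $\Theta=\frac12$, and put $\beta=W(0)$. We have $|W|\le\beta$, and $\limsup_{u\to\infty}W(u)=\beta$ by Dirichlet's theorem on simultaneous approximation. The Hadamard product for $\xi(s)=s(s-1)(\sqrt3/2\pi)^s\,\Gamma(s)\zeta_{K_0}(s)$ gives
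\[ \beta=\sum_\rho\frac1{\rho(1-\rho)}=2\frac{\xi'}{\xi}(1)=2+\log\frac3{4\pi^2}+2\frac{L'}{L}(1,\chi_{-3})=0.1594\ldots. \]
With Theorem \ref{MAINTHM}c), this proves b). For c) we only need $\beta<2$. This can be checked from $L(1,\chi_{-3})>0.6$ and the alternating series bound $L'(1,\chi_{-3})\le\frac12\log2$. \qed

\section{Proof of Theorem \ref{CIRCTHM}}
\noindent
For an abelian variety $A_{/F}$ of dimension $g$, let $F'$ denote the smallest extension of $F$ over which all its geometric endomorphisms are defined. It is Galois over $F$, and $m=[F':F]\ll_g1$ by Minkowski's bound for finite groups of integral matrices.

\subsection{Proof of Theorem \ref{CIRCTHM}a) and b)}
The idea is that torsion over a field not containing $K$ constrains the cyclotomic character $\cyc$ as well as $\alpha$.

\begin{prop}\label{CIRCPROP}
Let $A_{/F}$ be geometrically isogenous to $E^g$, where $E$ has CM field $K\not\subset F$, and let $d=[F:\Q]$. Let $\fa$ be the torsion ideal of $A_{/F'}$, and let $D$ be the least positive integer with $\#A(F)[\tors]\mid D^g$. Then $|\fa|=n^2r$ for positive integers $n,r$ such that $r\mid\Delta_K$, $D\mid n^2r$ and
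\begin{equation}\label{CIRCEQ}
d\gg_g nD\cdot\frac{h_K\,\varphi_K(\fa)}{|\fa|},
\end{equation}
with an effective constant. Consequently $\#A(F)[\tors]\ll_{g,\epsilon}d^{2g/3+\epsilon}$.
\end{prop}
\begin{proof}
Step 1: The center of $\End(A_{/\overline F})\otimes\Q$ is identified with $K\subset\overline F$, Galois equivariantly, by its action on the tangent space. Let $\sigma\in\fg_F\setminus\fg_{FK}$. Then $\alpha(\sigma\eta\sigma^{-1})=\overline{\alpha(\eta)}$ for all $\eta\in\fg_{F'}$. So $\fa=\bar\fa$, whence $\fa=n\mathfrak r$ with $n\in\Z^+$ and $\mathfrak r$ a product of distinct ramified primes. Put $r=|\mathfrak r|$. By (\ref{DIVIDES}) over $F'$, we have $D\mid n^2r$.

Taking $\eta=\sigma^m$ shows that $\alpha(\sigma^m)$ is its own conjugate. The Weil pairing gives $\alpha\bar\alpha=\cyc$ on $\fg_{F'}$, so $\alpha(\sigma^{2m})=\cyc(\sigma)^m$. Now $\sigma$ interchanges the two eigenspaces $V_1,V_2$ of $K$ on $V_\ell A\otimes\OQ_\ell$. Therefore
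\[ \det(1-\sigma\mid V_1\oplus V_2)=\det(1-\sigma^2\mid V_1), \]
and this divides $\det(1-\sigma^{2m}\mid V_1)=(1-\cyc(\sigma)^m)^g$. By Lemma \ref{DETLEMMA},
\[ \cyc(\sigma)^m\equiv1\pmod D. \]
The coset $\fg_F\setminus\fg_{FK}$ generates $\fg_F$, so this congruence holds on all of $\fg_F$.

\medskip\noindent
Step 2: By Step 1, $\alpha(\fg_{F'})$ is contained in
\[ U=\{z\in\Oh_K^\times:z\equiv1\bmod\fa,\ \ (z\bar z)^m\equiv1\bmod D\}. \]
Let $D_0=\gcd(D,nr)$. Since $D\mid D_0^2$, the residues modulo $D$ that are $1$ modulo $D_0$ form a cyclic group of order $D/D_0$. Each of them lifts to some $z\in\widehat\Z^\times$ with $z\equiv1\pmod{nr}$. For such $z$ we have $z\equiv1\pmod\fa$ and $(z\bar z)^m=z^{2m}$. Hence
\[ [\Oh_K^\times:U]\ge\varphi_K(\fa)\cdot\frac D{2m\,nr}. \]
Lemma \ref{DEGLEMMA}, applied over $F'$, now gives (\ref{CIRCEQ}).

\medskip\noindent
Step 3: Siegel's Theorem gives $h_K\gg_\epsilon r^{1/2-\epsilon}$. Also $\varphi_K(\fa)/|\fa|\gg_\epsilon|\fa|^{-\epsilon}$, uniformly in $K$. So for small $\epsilon$, (\ref{CIRCEQ}) yields
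\[ d\gg_{g,\epsilon}D\,|\fa|^{1/2-2\epsilon}\ge D^{3/2-2\epsilon}.\qedhere \]
\end{proof}

The case $g=1$ is part b). For part a), combine (\ref{CIRCEQ}) with Theorem \ref{PHITHM} in place of Siegel's Theorem. Since $n^2|\Delta_K|\ge|\fa|$, we get
\[ \#E(F)[\tors]=D\ll d\Bigl(\frac1n+\frac{\log\log(16|\fa|)}{\sqrt{|\fa|}}\Bigr)\ll d. \]

\subsection{Proof of Theorem \ref{CIRCTHM}c)}
Let $n\ge2$, let $\OO=\Z[ni]$, and let $E$ be a model of $\C/\OO$ over the real field $F_0=\Q(j(\C/\OO))$. The kernel $C$ of the endomorphism $ni$ is cyclic of order $n^2$, generated by $1/(ni)$. It is stable under $\fg_{F_0}$, which sends $ni$ to $\pm ni$, and complex conjugation acts on it by $\pm1$.

Let $F$ be the fixed field of the subgroup of $\fg_{F_0}$ acting on $C$ by $\pm1$. Then $F$ is real, and a quadratic twist of $E_{/F}$ has a rational point of order $n^2$. Moreover
\[ d=[F:\Q]\le\#\operatorname{Pic}\OO\cdot\frac{\varphi(n^2)}2=\frac{n^3}4\prod_{p\mid n}\Bigl(1-\frac1p\Bigr)\Bigl(1-\frac{\chi_{-4}(p)}p\Bigr). \]
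Let $n$ be the product of the primes up to $y$, and let $y\to\infty$. Then $d\ll n^3/\log\log n$, while $d\to\infty$ by part a). Hence $T^\circ_{\CM}(d)\ge n^2\gg(d\log\log d)^{2/3}$. \qed

\section{Proof of Theorem \ref{AVTHM}}
\noindent
Optimality follows by taking $g$th powers of the curves in Theorem \ref{CIRCTHM}c). For the upper bound, the main case is the following.

\begin{prop}\label{SIMPLEPROP}
Let $B_{/F}$ be a geometrically simple CM abelian variety of dimension $g\ge2$, with all its endomorphisms defined over $F$. Then its torsion ideal satisfies $|\fa|\ll_{g,\epsilon}[F:\Q]^{2g/3+\epsilon}$.
\end{prop}
\noindent
We keep the notation of $\S3.1$ and estimate the two factors in Lemma \ref{DEGLEMMA}. Primes that ramify in $K$ can make $\Gamma$ small. We will see that $H(K,\Phi)$ makes up for this loss.

\subsection{The local factors}
Let $X=\Hom(K,\OQ)$ and $\Sigma=\Hom(K^*,\OQ)$, so $\#X=2g$ and $\#\Sigma\le2^g$. For $\chi\in X$ we have
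\[ \chi(N_\Phi(x))=\prod_{\iota\in\Sigma}\iota(x)^{u_\chi(\iota)}, \]
where $u_\chi(\iota)$ is $1$ if $\chi\in\iota\Phi$ and $0$ otherwise. The map $\chi\mapsto u_\chi\in\{0,1\}^\Sigma$ is Galois equivariant. It is injective because $\Phi$ is primitive \cite[$\S8$]{Shimura98}. All the $u_\chi$ lie on the affine hyperplane $u(\iota_0)+u(\bar\iota_0)=1$, where $\iota_0$ is the inclusion.

It follows that \emph{any three of the $u_\chi$ are linearly independent over every field}. Indeed, the hyperplane forces a relation among $u,u',u''$ to have the form $s(u'-u)+t(u''-u)=0$. At a coordinate where $u'$ and $u''$ differ, exactly one of the two differences vanishes. So one of $s,t$ is zero, and then both are.

Let $\Gamma_\ell$ be the image of $(\OO_{K^*}\otimes\Z_\ell)^\times$ in $((\OO_K/\fa)\otimes\Z_\ell)^\times$ under $N_\Phi$.

\begin{lemma}\label{LOCAL}
For every prime $\ell$ we have $\#\Gamma_\ell\gg_g\ell^{\,s_\ell}$, where
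\[ s_\ell=\frac1{2g}\sum_{\chi\in X}\bigl(2a_\chi+\lfloor a_\chi\rfloor\bigr). \]
\end{lemma}
\begin{proof}
Step 1: Suppose $\ell\le(2g)!$. Let $\Lambda=\ell^2(\OO_{K^*}\otimes\Z_\ell)$ and $L_\chi(x)=\sum_\iota u_\chi(\iota)\iota(x)$. The homomorphism $N_\Phi\circ\exp\colon\Lambda\to\Gamma_\ell$ has kernel
\[ \Lambda'=\{x\in\Lambda:v(L_\chi(x))\ge a_\chi\text{ for all }\chi\}. \]
Choose a $\Z_\ell$-basis $(x_j)$ of $\Lambda$ such that $(\ell^{m_j}x_j)$ is a basis of $\Lambda'$. Choose $\chi_1,\chi_2,\chi_3$ with the largest values of $a_\chi$.

The matrix $(L_{\chi_i}(x_j))$ is the product of $(u_{\chi_i}(\iota))$ and the square matrix $(\iota(x_j))$. The first factor has a $3\times3$ minor that is a unit. The second is integral, and its determinant has valuation $2\#\Sigma+\frac12v(\Delta_{K^*})=O_g(1)$. By the Cauchy--Binet formula, some $3\times3$ minor of the product has valuation $O_g(1)$. As $v(L_{\chi_i}(x_j))\ge a_{\chi_i}-m_j$, we conclude that
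\[ \sum_jm_j\ge a_{\chi_1}+a_{\chi_2}+a_{\chi_3}-O_g(1)\ge s_\ell-O_g(1). \]
This suffices, since $\ell$ is bounded in terms of $g$.

\medskip\noindent
Step 2: From now on $\ell>(2g)!$. The normal closure of $K$ contains $K^*$ and is tamely ramified at $\ell$, with ramification index $e$, say. Let $\tau$ be an element of the inertia group of $\Q_\ell$ that generates its tame quotient. The length $e_\chi$ of the $\tau$-orbit of $\chi$ is the ramification index of the corresponding prime of $K$. The function $a_\chi$ is constant on orbits, and $e_\chi a_\chi\in\Z$.

For $t\in\frac1e\Z_{\ge0}$, let $X_t=\{\chi:a_\chi>t\}$. Let $\nu(t)$ be the multiplicity of $\exp(2\pi it)$ as an eigenvalue of $\tau$ on the complex span of $\{u_\chi:\chi\in X_t\}$. This span is defined over $\Q$, so roots of unity of the same order have the same multiplicity. The multiplicities are also the same over $\overline\F_\ell$, because $\ell$ divides neither $e$ nor any nonzero minor of $(u_\chi(\iota))$. We claim that
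\begin{equation}\label{GRADED}
\#\Gamma_\ell\gg_g\ell^{\sum_t\nu(t)}.
\end{equation}
For $t>0$ let $I_t=\{x\in K^*\otimes\Q_\ell:v(\iota x)\ge t\text{ for all }\iota\}$, and let $\Gamma(t)\subset\Gamma_\ell$ be the image of $1+I_t$. Put $\Gamma(0)=\Gamma_\ell$. We bound each index $[\Gamma(t):\Gamma(t+1/e)]$ from below.

Let $t>0$. Fix a root $\ell^{1/e}$, and write $\tau(\ell^t)=\zeta\ell^t$; then $\zeta$ has the same order as $\exp(2\pi it)$. For $x\in I_t$ let $f_x(\iota)\in\overline\F_\ell$ be the reduction of $\iota(x)/\ell^t$. The $f_x$ span the space of all $f\colon\Sigma\to\overline\F_\ell$ with $f(\tau\iota)=\zeta f(\iota)$. To see this, take one field factor of $K^*\otimes\Q_\ell$, with ramification index $e'$. If $e't\notin\Z$, it contributes nothing to that space. Otherwise it contributes one dimension for each embedding of its residue field, and these embeddings are linearly independent.

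Now reduce $(\chi(z)-1)/\ell^t$ for $\chi\in X_t$. This defines a homomorphism $\Gamma(t)/\Gamma(t+1/e)\to\overline\F_\ell^{X_t}$, which sends $N_\Phi(1+x)$ to $(\sum_\iota u_\chi(\iota)f_x(\iota))_\chi$. By the last paragraph its image spans a space of dimension $\nu(t)$. So the image has at least $\ell^{\nu(t)}$ elements.

For $t=0$, reduce $\chi(z)$ for $\chi\in X_0$. This map is trivial on $\Gamma(1/e)$. Its composite with $N_\Phi$ factors through $\mathbb T(\F_\ell)$, where $\mathbb T$ is the torus of units of the product of the residue fields of $K^*$ above $\ell$. The characters of $\mathbb T$ have a basis indexed by the $\tau$-orbits on $\Sigma$, and our map is given by the orbit sums of the $u_\chi$. These vectors have bounded entries and span a Frobenius-stable lattice of rank $\nu(0)$. Their common kernel thus has codimension $\nu(0)$ and $O_g(1)$ components. A torus of dimension $j$ over $\F_\ell$ has between $(\ell-1)^j$ and $(\ell+1)^j$ points, so the image has order $\gg_g\ell^{\nu(0)}$. This proves (\ref{GRADED}).

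\medskip\noindent
Step 3: It remains to show that $\sum_t\nu(t)\ge s_\ell$. For an integer $k\ge0$, put
\[ Y=\{\chi:a_\chi\ge k+1\},\qquad Z=\{\chi:k<a_\chi<k+1\},\qquad N=\sum_{k\le t<k+1}\nu(t). \]
Summing over $k$, we see that it is enough to prove
\begin{equation}\label{LAYER}
3\,\#Y+2\sum_{\chi\in Z}(a_\chi-k)\le2gN.
\end{equation}
The left side is at most $6g$, so we may assume that $N\le2$ and $Y\cup Z\ne\varnothing$. We make three observations.
\begin{enumerate}
\item[(i)] We have $\nu(k)\ge1$, since the average of an orbit is a nonzero fixed vector.
\item[(ii)] $N$ is at least the rank of $\{u_\chi:\chi\in Y\}$, so $\#Y\le N$.
\item[(iii)] If $Z\ne\varnothing$ and $\tau$ fixes some $\chi_0\in Y$, then $\nu(k)\ge2$. Indeed, $\tau$ has no fixed point in $Z$. So the average of an orbit in $Z$ is a fixed vector on our hyperplane that does not lie in $\{0,1\}^\Sigma$, and it is therefore independent of $u_{\chi_0}$.
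\end{enumerate}

\noindent
Case I: $a_\chi-k>\frac12$ for some $\chi\in Z$. Then $e_\chi\ge3$, so $\tau$ has an eigenvalue of some order $q\ge3$ on the span of the orbit of $u_\chi$. Thus $\nu(k+1/q)\ge1$. By (i), $N=2$ and $\nu(k)=1$, and $\nu$ vanishes elsewhere on $[k,k+1)$. By (iii), $Y$ contains no fixed point. It contains no orbit of length $2$ either, since that would give $\nu(k+\frac12)\ge1$. So $Y=\varnothing$ by (ii), and the left side of (\ref{LAYER}) is at most $4g$.

\medskip\noindent
Case II: $a_\chi-k\le\frac12$ for all $\chi\in Z$. The left side of (\ref{LAYER}) is at most $2g+2\,\#Y$. This suffices if $Y=\varnothing$. As $g\ge2$, it also suffices if $N=2$. Otherwise $N=\#Y=1$, and then $Z=\varnothing$ by (iii). The left side is then $3\le2g$.
\end{proof}

\subsection{The global factor}
The next lemma is obtained by running Tsimerman's argument for Galois orbits \cite{Tsimerman18} with the period theorem in place of the isogeny theorem. We use three known results. Let $(B_0,L)$ be a polarized complex abelian variety of dimension $g$, with endomorphism ring $\OO_K$ and primitive type $\Phi$, and let $h(B_0)$ be its stable Faltings height.
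\begin{itemize}
\item The field of moduli of $(B_0,L)$ generates an extension of $K^*$ of degree $H(K,\Phi)$ \cite[$\S15$, Main Thm. 1]{Shimura98}. Rigidifying by a level $3$ structure, we get a model of $(B_0,L)$ over a number field of degree $d'\ll_gH(K,\Phi)$.
\item We have $h(B_0)\le C(g,\epsilon)|\Delta_K|^\epsilon$, as a consequence of the averaged Colmez formula \cite[$\S3$]{Tsimerman18}.
\item Since $B_0$ is simple, \cite[Thm. 1.2]{GR14} shows that every nonzero period $\omega$ satisfies
\[ (\deg_LB_0)^{1/g}\le50g^{2g+6}\,d'\,\|\omega\|_L^2\,\max\{1,h(B_0),\log\deg_LB_0\}. \]
Here $\|\cdot\|_L$ is the norm given by the hermitian form of $L$.
\end{itemize}

\begin{lemma}\label{GLOBAL}
We have $H(K,\Phi)\gg_{g,\epsilon}|\Delta_K|^{1/(2g)-\epsilon}$.
\end{lemma}
\begin{proof}
Take $B_0=\C^\Phi/\Phi(\OO_K)$. Nonzero lattice vectors have sup norm at least $1$. So by Minkowski's Second Theorem the covering radius is at most some $r$ with $1\le r\ll_g|\Delta_K|^{1/2}$. Choose $z\in\OO_K$ with $|\phi(z)-2ri|\le r$ for all $\phi\in\Phi$, and put $\xi=z-\bar z$. Then $2r\le\operatorname{Im}\phi(\xi)\le6r$. Up to sign, $\operatorname{Tr}_{K/\Q}(\xi x\bar y)$ is a Riemann form. The associated polarization $L$ has
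\[ \deg_LB_0=g!\,|\Delta_K|^{1/2}\prod_{\phi\in\Phi}|\phi(\xi)|,\qquad\|\Phi(1)\|_L^2=2\sum_{\phi\in\Phi}|\phi(\xi)|. \]
With $\omega=\Phi(1)$, the three results above give $|\Delta_K|^{1/(2g)}\ll_{g,\epsilon}H(K,\Phi)|\Delta_K|^\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{SIMPLEPROP}]
Let $Q=\prod_\ell\ell^{\sum_\chi\{a_\chi\}}$, where braces denote fractional parts. Clearly $Q\le|\fa|$. We also have $\{a_\chi\}\le1-1/e_\chi$, with $e_\chi$ the ramification index of the prime of $K$ induced by $\chi$, so $Q\le|\Delta_K|$.

Multiply the bounds of Lemma \ref{LOCAL} over the primes dividing $|\fa|$. The implied constants contribute a factor $\gg_{g,\epsilon}|\fa|^{-\epsilon}$, and $2a+\lfloor a\rfloor=3a-\{a\}$. For small $\epsilon$, Lemmas \ref{DEGLEMMA} and \ref{GLOBAL} therefore give
\[ [F:\Q]\gg_{g,\epsilon}Q^{\frac1{2g}-\epsilon}\cdot|\fa|^{-\epsilon}\Bigl(\frac{|\fa|^3}Q\Bigr)^{\frac1{2g}}\ge|\fa|^{\frac3{2g}-2\epsilon}.\qedhere \]
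\end{proof}

\subsection{Completion of the proof}
By (\ref{DEVISSAGE}) we may assume that $A$ is $F$-simple. Let $F'$ and $m$ be as in $\S5$. Up to isogeny, the simple factors of $A_{/\overline F}$ are Galois conjugate, so they all have the same dimension. If that dimension is at least $2$, apply (\ref{DEVISSAGE}), (\ref{DIVIDES}) and Proposition \ref{SIMPLEPROP} over $F'$. Otherwise the factors are elliptic curves with a common CM field $K$, so $A$ is geometrically isogenous to some $E^g$. If $K\not\subset F$, apply Proposition \ref{CIRCPROP}.

There remains the case $K\subset F$, in which $g\ge2$ by hypothesis. As $1<2g/3$, it is enough to show that $\#A(F)[\tors]\ll_{g,\epsilon}d^{1+\epsilon}$.

By the Skolem--Noether Theorem, each $\sigma\in\fg_F$ acts on $\End(A_{/\overline F})\otimes\Q\cong\operatorname{Mat}_g(K)$ as conjugation by some $c_\sigma\in\operatorname{GL}_g(K)$. It then acts on $V_\ell A$ as $c_\sigma$ times an element of $(K\otimes\Q_\ell)^\times$. Let $\GG$ be the group generated by $K^\times$ and the $c_\sigma$, so $[\GG:K^\times]=m$. The centralizer of $\GG$ is the division algebra $\End_F(A)\otimes\Q$.

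The commutator subgroup $\GG'$ lies in $\operatorname{SL}_g(K)$, so it has order at most $gm$. Each element of $\GG'$ is induced by an element of $\fg_F$, because scalars cancel in commutators. The idempotent $(\#\GG')^{-1}\sum_{c\in\GG'}c$ centralizes $\GG$, so it is $0$ or $1$. If it is $0$, then $\#\GG'$ kills $A(F)[\tors]$, and we are done.

If it is $1$, then $\GG$ is commutative. Hence $\GG$ spans a subfield $K_1$ of $\End_F(A)\otimes\Q$. Its centralizer $\operatorname{Mat}_{g/[K_1:K]}(K_1)$ is a division algebra, so $[K_1:K]=g$. Thus $V_\ell A\otimes\OQ_\ell$ is a sum of characters $\lambda_\phi$, indexed by the embeddings $\phi$ of $K_1$. Put $b_\phi=\min_\sigma v(\lambda_\phi(\sigma)-1)$, and let $\fa$ be the torsion ideal of $A_{/F'}$.

If $\phi$ extends $\chi\in\Hom(K,\OQ)$, then $b_\phi\le a_\chi$. If $\phi'\ne\phi$ also extends $\chi$, then $\lambda_\phi/\lambda_{\phi'}$ is the nontrivial character $\sigma\mapsto\phi(c_\sigma)/\phi'(c_\sigma)$ of $\operatorname{Gal}(F'/F)$. Therefore $\min\{b_\phi,b_{\phi'}\}\le v(m)$. So above each $\chi$ at most one $b_\phi$ exceeds $v(m)$, and Lemma \ref{DETLEMMA} gives $\#A(F)[\tors]\le m^{2g}|\fa|$. Finally, Lemma \ref{DEGLEMMA} gives $\varphi_K(\fa)\le3md$, so $|\fa|\ll_{g,\epsilon}d^{1+\epsilon}$. \qed

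\section{Complements}

\subsection{The exact upper order of $T^\circ_{\CM}(d)$}
The lower bound in Theorem \ref{CIRCTHM}c) is sharp under a hypothesis weaker than the Generalized Riemann Hypothesis. According to \cite{OAI26}, this hypothesis holds with $\vartheta=\frac78$.

\begin{prop}
Suppose that for some $\vartheta\in[\frac12,1)$, no quadratic Dirichlet $L$-function vanishes in $\operatorname{Re}s>\vartheta$. Then
\[ 0<\limsup_{d\to\infty}\frac{T^\circ_{\CM}(d)}{(d\log\log d)^{2/3}}<\infty. \]
\end{prop}
\begin{proof}
Use the notation of Proposition \ref{CIRCPROP} with $g=1$, and let $\chi_K$ be the character of $K$. Put $Y=16n^2|\Delta_K|$, so that $Y\ge16|\fa|\ge16D$. Let $z=(\log Y)^{3/(1-\vartheta)}$.

The hypothesis gives $\sum_{p\le t}\chi_K(p)\log p\ll t^\vartheta\log^2(|\Delta_K|t)$, and hence $\sum_{p>z}\chi_K(p)/p\ll_\vartheta1$. The primes above $z$ contribute a bounded factor to $|\fa|/\varphi_K(\fa)$. Therefore
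\[ \frac{|\fa|}{\varphi_K(\fa)}\ll\prod_{p\le z}\Bigl(1-\frac1p\Bigr)^{-1}\Bigl(1-\frac{\chi_K(p)}p\Bigr)^{-1}\ll_\vartheta L(1,\chi_K)\log\log Y. \]
By (\ref{CIRCEQ}) and the class number formula,
\[ d\gg_\vartheta\frac{D\sqrt Y}{\log\log Y}\gg\frac{D^{3/2}}{\log\log16D}. \]
Since $D=\#E(F)[\tors]$, this gives the upper bound. The lower bound is Theorem \ref{CIRCTHM}c).
\end{proof}

\subsection{What remains open}
One expects that (\ref{CPEQ}), and indeed Theorem \ref{MAINTHM}, remains true when all elliptic curves are allowed. Our arguments depend on the reciprocity law (\ref{RECIPROCITY}), and we have not proved this even for curves with integral $j$-invariant.

The constants in Theorem \ref{AVTHM} depend on $g$. We do not know whether
\[ \sup_{g\ge1}T_{\CM}(g,d)^{1/g}\le(\kappa+o(1))\,d\log\log d. \]

\end{document}
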